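# The sharp threshold for optimality of cross-validated model averaging with a general loss function and unknown dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model averaging by cross-validation (MACV) is known to be asymptotically optimal for general losses and dependent data when the minimal limiting risk $\xi_n$ dominates $\max(n/a_n,n^{1/2})$, where $a_n$ is the convergence rate of the candidate estimators. For losses with quadratic curvature, we show that the sharp requirement is $\xi_n/(S+\tau_n)\to\infty$. Here $S$ is the number of candidates and $\tau_n$ is an effective dimension of their estimation errors. For a fixed number of regular $q$-parameter models, this lowers the threshold from $(nq)^{1/2}$ to $q$. The result follows from a finite-sample oracle inequality that needs neither equicontinuity nor mixing, even when $S$ diverges. Under sub-Gaussian dependence, exponentially many candidates and nonconvex losses are allowed. Matching lower bounds show that no weight selector improves either threshold when the dependence is unknown.

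## 1 Introduction

The usual justification of model averaging is asymptotic optimality: the selected weights have, to first order, the risk of the best weights. This property was established for Mallows averaging by Hansen (2007) and for jackknife averaging by Hansen and Racine (2012). It was extended to dependent data by Zhang, Wan and Zou (2013), and to quantile regression by Lu and Su (2015).

Yu, Zhang and Liang (2024; YZL below) gave a unified treatment covering general losses, general estimators and dependent observations. For fixed $S$, their Theorem 2 assumes equicontinuity of the normalized criterion and
$$\max(n/a_n,n^{1/2})/\xi_n\to0. \tag{1}$$
For regular $q$-parameter models, (1) asks for $\xi_n\gg(nq)^{1/2}$, although the total estimation variance is only of order $q$. For divergent $S$, they add a mixing condition and stronger rate restrictions.

Sharper results are available when more is known about the errors. Tsybakov (2003) found the optimal rate of convex aggregation of fixed functions; see also Rigollet (2012) and Lecué (2013). Following Bellec (2018), Peng (2026) showed that Mallows averaging of affine estimators attains this rate under squared loss and i.i.d. errors. Wan, Fang and Jiang (2025) and Yu, Li and Zhang (2026) treat general losses for independent high-dimensional data. For correlated noise and squared loss, Dalalyan and Salmon (2012) and Montuelle and Le Pennec (2014) study exponential weighting of affine estimators.

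We ask how small $\xi_n$ can be in the setting of YZL. There are three obstacles.

(a) *The rate $a_n$ does not measure how strongly an estimation error can align with the noise.*

(b) *Without mixing, the criterion need not concentrate uniformly over the weights.*

(c) *Unknown correlation can imitate signal, so the thresholds for independent data may be unattainable.*

Our contributions are the following.

(i) *We replace (1) by $(S+\tau_n)/\xi_n\to0$, for fixed or divergent $S$ and without mixing. We obtain convergence in mean, with a rate (Theorem 1).*

(ii) *Under sub-Gaussian dependence, we replace $S$ by the optimal convex aggregation rate and remove convexity of the loss (Theorem 2).*

(iii) *We prove that both conditions are necessary, in the minimax sense, for every weight selector (Theorem 3).*

Section 2 gives the setup. Sections 3 and 4 contain the upper bounds, Section 5 the lower bounds, and Section 6 a discussion. Proofs are in the Appendix.

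## 2 Model averaging based on CV

We use the framework of YZL. Covariates are fixed. The responses $Y_i\in\mathbb R^{n_i}$, $i=1,\dots,n$, may be dependent, and $n_i\le c_1$. The value to be predicted is $Y_i^0$, the target parameter is $f_{0,i}$, and the loss is $\ell(y,f)$, written $-2Q(y,f)$ in YZL. Dropping the index $i$ means stacking the blocks into $\mathbb R^N$, where $N=\sum_i n_i$. For deterministic $f$, put
$$\Lambda(f)=\sum_i\{\ell(Y_i,f_i)-\ell(Y_i,f_{0,i})\},\qquad \rho(f)=\mathbb E\Lambda(f),$$
$$\rho^0(f)=\sum_i\mathbb E\{\ell(Y_i^0,f_i)-\ell(Y_i,f_{0,i})\}.$$

Candidate $s\in\{1,\dots,S\}$ has a full-sample fit $\hat f_s$, a validation fit $\tilde f_s$, and a deterministic pseudo-true value $f_s^*$. For MACV, $\tilde f_{s,i}$ is computed without $Y_i$. Theorems 1 and 2 allow any validation fits, so they also cover $K$-fold CV and the SEAL approximation of YZL.

For $w$ in the simplex $\mathcal W$, let $\hat f(w)=\sum_sw_s\hat f_s$, and define $\tilde f(w)$ and $f^*(w)$ likewise. The selected weight $\hat w$ is a measurable minimizer of $\Lambda\{\tilde f(w)\}$ over $\mathcal W$. Define
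$$L_n(w)=\rho^0\{\hat f(w)\},\quad R_n(w)=\mathbb EL_n(w),\quad R_n^*(w)=\rho\{f^*(w)\},\quad \xi_n=\inf_{\mathcal W}R_n^*.$$
Let $\nu_n=\sup_w|\rho^0\{f^*(w)\}-R_n^*(w)|$, which vanishes when $Y_i^0$ and $Y_i$ have the same law. YZL assume $\nu_n/\xi_n\to0$ along with (1). We bound the excess risk and the excess loss together:
$$\mathcal E_n=\max\Big[\mathbb E\{R_n(\hat w)-\inf_{\mathcal W}R_n\},\ \mathbb E\{L_n(\hat w)-\inf_{\mathcal W}L_n\}\Big].$$

The constants $c_0\le1\le c_1$, $\eta\in(0,1]$ and $\lambda$ are fixed and positive. The positive constants $c$ and $C$ depend only on them. We follow the three applications in YZL, with $Y^0$ an independent copy of $Y$ in the first and third.

**Example 1** (discrete longitudinal data). The loss is the working-independence Bernoulli or Poisson deviance, and $f_0=\mathbb EY$. Means and predictions lie in a fixed compact subinterval of $(0,1)$ or $(0,\infty)$.

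**Example 2** (linear and spatial regression). The loss is $(y-f)^2$, and $f_0=\mathbb EY=\mathbb EY^0$.

**Example 3** (quantile regression). The loss is $(y-f)(\alpha-1\{y\le f\})$, and $f_{0,i}$ is the $\alpha$-quantile of $Y_i$.

## 3 Asymptotic properties without mixing

### 3.1 The effective dimension

**Definition 1.** For a family $d=(d_s)$ of random vectors in $\mathbb R^N$, let
$$\operatorname{df}(d)=\inf_{0\prec A\preceq I}\Big(\operatorname{tr}A+\mathbb E\max_s d_s^\top A^{-1}d_s\Big),$$
where $A$ is deterministic. With $\Delta_s=\tilde f_s-f_s^*$, set
$$v_n=\mathbb E\max_s\|\hat f_s-f_s^*\|^2,\qquad \tau_n=v_n+\operatorname{df}(\Delta).$$

**Proposition 1.** *Let $V=\mathbb E\max_s\|d_s\|^2$.*

*(i) $\operatorname{df}(d+d')\le2\operatorname{df}(d)+2\operatorname{df}(d')$.*

*(ii) $\operatorname{df}(d)\le2(NV)^{1/2}+V$.*

*(iii) If all $d_s$ lie in a fixed $q$-dimensional subspace, then $\operatorname{df}(d)\le q+V$.*

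*(iv) For a single vector, $\operatorname{df}(d)\asymp\sum_j(\sigma_j+\sigma_j^2)$, where the $\sigma_j^2$ are the eigenvalues of $\mathbb Edd^\top$.*

YZL assume that $\hat f_{s,i}-f_{s,i}^*$ and $\Delta_{s,i}$ are uniformly $O(1/a_n)$ in $L^2$. For fixed $S$, part (ii) then gives $\tau_n=O(n/a_n)$. Thus **(1) always implies $(S+\tau_n)/\xi_n\to0$.** The gain is large in the examples.

**Example 1 (continued).** Suppose that $\hat f_s-f_s^*=D_s(\hat\theta_s-\theta_s^*)+r_s$, where $D_s$ is deterministic with at most $q\le n$ columns. Assume the usual orders for regular estimating equations, uniformly in $s$:
$$\mathbb E\|\hat f_s-f_s^*\|^2=O(q),\qquad \mathbb E\|r_s\|^2+\mathbb E\|\tilde f_s-\hat f_s\|^2=O(q^2/n).$$
Parts (i)–(iii) give $\tau_n=O(Sq)$.

**Example 2 (continued).** Assume that $\mathbb EY$ has bounded entries and $\|\operatorname{cov}Y\|\le c_1$. Let the candidates be least squares fits on subsets of $q$ regressors, whose full hat matrix $P$ has diagonal at most $\bar h\le1/2$. With $f_s^*=\mathbb E\hat f_s$, we have $\|\hat f_s-f_s^*\|\le\|P(Y-\mathbb EY)\|$. The deletion formula gives $\|\tilde f_s-\hat f_s\|\le2\bar h\|Y\|$. Hence $\tau_n=O(n\bar h)$ for every $S$, which is $O(q)$ for balanced designs.

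A spatial predictor also contains the error $\hat\gamma M(Y-\mathbb EY)$, where $M$ is the spatial weight matrix. If $|\hat\gamma|$ and $\|M\|$ are bounded, part (iv) bounds its contribution by a constant times the nuclear norm of $M$. For equal weights within groups of size $b$, this norm is $2n/b$, whereas $n/a_n\asymp n/b^{1/2}$.

Quantile regression needs a separate deletion bound. Let $\mathcal G_0$ be any $\sigma$-field, for instance one generated by latent effects, and put $\mathcal G_i=\mathcal G_0\vee\sigma(Y_1,\dots,Y_i)$.

**Proposition 2.** *In Example 3, let $n\ge2$, and let the full and leave-one-out fits of model $s$ minimize the empirical check loss over a compact convex set $\mathcal M_s\subset[-c_1,c_1]^n$. Suppose that $\mathcal M_s$ lies in a subspace of dimension at most $q$ with leverages at most $\bar h$, where $\bar h\ge1/n$. If the density of $Y_i$ given $\mathcal G_{i-1}$ is at least $c_0$ on $[-c_1,c_1]$, then $\tau_n\le C(v_n+Sn\bar hq\log n)$.*

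For fixed $S$ and $q$, balanced designs and $v_n=O(1)$, this is $O(\log n)$.

### 3.2 Asymptotic optimality of $\hat w$

**Assumption 1.** Convex sets $\mathcal F_i$ contain $f_{0,i}$ and all $f_{s,i}^*,\hat f_{s,i},\tilde f_{s,i}$. Moreover:

(i) $\|f_{0,i}\|\le c_1$ and $\|f_{s,i}^*\|\le c_1$.

(ii) On $\mathcal F=\prod_i\mathcal F_i$, both $\rho$ and $\rho^0$ have $c_1$-Lipschitz gradients that vanish at $f_0$.

(iii) $R_n^*(w)\ge c_0\|f^*(w)-f_0\|^2$ for all $w\in\mathcal W$.

Part (iii) is Assumption 5(i) of YZL. Part (ii) concerns only the expected loss. Given (i), both hold in Examples 1 and 2. They hold in Example 3 if the marginal densities are bounded above, and bounded below near $f_{0,i}$, uniformly in $i$.

Let $w^\circ$ minimize $R_n^*$, and put $f^\circ=f^*(w^\circ)$. Enlarge $\mathcal F_i$ to the convex set
$$\mathcal O_i=\{f+\eta(f'-f'')+u:\ f,f',f''\in\mathcal F_i,\ \|u\|\le\eta\}.$$

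**Assumption 2.** Each $\ell(Y_i,\cdot)$ is finite and convex on $\mathcal O_i$, with a measurable subgradient $\zeta_i$ at $f_i^\circ$, and $\|\operatorname{cov}\zeta\|\le c_1$. The nonnegative remainder
$$B(u)=\sum_iB_i(u_i),\qquad B_i(u_i)=\ell(Y_i,f_i^\circ+u_i)-\ell(Y_i,f_i^\circ)-\zeta_i^\top u_i,$$
satisfies, for deterministic $u$,
$$\mathbb Ee^{\lambda B(u)}\le e^{c_1\|u\|^2}\quad\text{if }f_i^\circ+u_i\in\mathcal O_i\text{ for all }i, \tag{2}$$
$$\mathbb Ee^{-\lambda B(u)}\le e^{-c_0\|u\|^2}\quad\text{if }\max_i\|u_i\|\le\eta. \tag{3}$$

Conditions (2) and (3) say that the curvature has the right order. They do not require $B(u)$ to concentrate at its mean.

For squared loss and the Bernoulli deviance (with $\eta$ small), $B(u)\asymp\|u\|^2$ pathwise. For these losses, **Assumption 2 requires only that $\|\operatorname{cov}Y\|$ be bounded.**

For the other two losses, successive conditioning reduces (2) and (3) to bounds on $B_i$ given $\mathcal G_{i-1}$.

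- For the check loss, $B_i(u)$ equals $|Y_i-f_i^\circ-u|$ when $Y_i$ lies between $f_i^\circ$ and $f_i^\circ+u$, and vanishes otherwise. Integration for $|u|\le1$, and $B_i(u)\le u^2$ for $|u|>1$, give both bounds if the conditional density is bounded above, and bounded below on $[f_i^\circ-\eta,f_i^\circ+\eta]$.
- For counts, $B_i(u_i)\asymp\sum_jY_{ij}u_{ij}^2$ with $u_i$ bounded. A bounded conditional exponential moment of $\sum_jY_{ij}$ gives (2) for small $\lambda$, by Jensen's inequality. A positive lower bound on $P(Y_{ij}\ge1\mid\mathcal G_{i-1})$ gives (3), using the largest coordinate of $u_i$.

**Theorem 1 (Asymptotic optimality).** *Under Assumptions 1 and 2, for all $n$ and $S$,*
$$\mathcal E_n\le C\{S+\tau_n+(\xi_n\tau_n)^{1/2}\}+2\nu_n.$$
*Consequently, if*
$$(S+\tau_n+\nu_n)/\xi_n\to0, \tag{4}$$
*then*
$$\mathbb E\left|\frac{R_n(\hat w)}{\inf_{\mathcal W}R_n}-1\right|\to0,\qquad \frac{L_n(\hat w)}{\inf_{\mathcal W}L_n}\overset{p}{\to}1,\qquad \frac{\mathbb EL_n(\hat w)}{\inf_{\mathcal W}R_n}\to1. \tag{5}$$

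The proof is in Appendix A.3. For a fixed collection of regular fixed-dimensional models with $\nu_n=0$, condition (4) is simply $\xi_n\to\infty$, compared with $\xi_n/n^{1/2}\to\infty$ in (1).

The proof also allows $S$ to be replaced by the dimension of the affine hull of the $f_s^*$. Averaging all $2^q$ least squares submodels of a balanced design is therefore optimal once $\xi_n\gg q$.

### 3.3 The behavior of $\hat w$ when a candidate is correct

**Corollary 1.** *Suppose that Assumptions 1 and 2 hold and $D=\{s:f_s^*=f_0\}$ is nonempty. If $\|f^*(w)-f_0\|^2\ge\gamma_n>0$ for all $w\in\mathcal W$ supported outside $D$, then*
$$\mathbb E\Big(1-\sum_{s\in D}\hat w_s\Big)^2\le C(S+\tau_n)/\gamma_n.$$

Theorems 3 and 6 of YZL give consistency when $\gamma_n\ge c_0n$. Corollary 1 supplies a rate and covers local misspecification.

## 4 Asymptotic properties with exponentially many candidates

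Condition (4) forces $S=o(n)$. A tail condition removes this restriction, and also the convexity requirement.

**Assumption 3.** Each $\ell(Y_i,\cdot)$ is continuous on $\mathcal F_i$. For all real $t$ and $f,f'\in\mathcal F$, the process $X=\Lambda-\rho$ satisfies
$$\mathbb E\exp[t\{X(f)-X(f')\}]\le\exp(c_1t^2\|f-f'\|^2).$$

For squared loss, this says that $Y-\mathbb EY$ is a sub-Gaussian vector. For uniformly Lipschitz losses, it follows from Hoeffding's lemma whenever $\mathbb E\prod_ig_i(Y_i)\le\prod_i\{\mathbb Eg_i(Y_i)^\kappa\}^{1/\kappa}$ for all nonnegative $g_i$ and a fixed $\kappa$. Hölder's inequality gives this for dependency graphs of bounded degree. It also holds for Gaussian copulas whose correlation matrix has norm at most $\kappa$ (Chen, Dafnis and Paouris, 2015).

The rate of Tsybakov (2003), on the scale of total risk, is
$$\Psi(n,S)=\begin{cases}S,&S\le n^{1/2},\\ \{n\log(eS/n^{1/2})\}^{1/2},&S>n^{1/2}.\end{cases}$$
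Each candidate may now have its own matrix in Definition 1:
$$\tau_n'=v_n+\inf_{0\prec A_1,\dots,A_S\preceq I}\Big(\max_s\operatorname{tr}A_s+\mathbb E\max_s\Delta_s^\top A_s^{-1}\Delta_s\Big)\le\tau_n.$$

**Theorem 2 (Asymptotic optimality under sub-Gaussian dependence).** *Under Assumptions 1 and 3, with $T_n=\Psi(n,S)+\tau_n'$,*
$$\mathcal E_n\le C\{T_n+(\xi_nT_n)^{1/2}\}+2\nu_n.$$
*In particular, (5) holds if $(T_n+\nu_n)/\xi_n\to0$.*

The proof is in Appendix A.4. If $\xi_n\asymp n$ and $\tau_n'+\nu_n=o(n)$, it suffices that $\log S=o(n)$.

## 5 Necessity of the conditions

One might hope that a better criterion would be optimal whenever $\xi_n\to\infty$, at least for fixed $S$. This is false, even for two least squares models.

Take squared loss, $n_i=1$, and $Y^0$ an independent copy of $Y$, so that $\nu_n=0$. A *problem* consists of candidate estimators and a finite family of laws for $Y$. A *selector* $\check w$ is any measurable map from $Y$ to $\mathcal W$, chosen with full knowledge of the problem.

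Call a problem *$(T,x)$-hard* if all its laws satisfy Assumptions 1 and 2 and have $\xi_n\ge x$, and if for every selector one of the laws gives
$$P\left\{\frac{R_n(\check w)}{\inf_{\mathcal W}R_n}\ge1+c\min\Big(1,\frac Tx\Big)\right\}\ge\frac14.$$
All constants here and in the next theorem are absolute.

**Theorem 3 (Sharpness).** *Let $n$ be larger than an absolute constant, $0<x\le n$, $S\ge2$ and $1\le t\le n$.*

*(i) There is an $(S+t,x)$-hard problem with $S$ candidates and $\tau_n\le Ct$. Each candidate is deterministic or a least squares fit.*

*(ii) There is a $(\Psi(n,S)+t,x)$-hard problem of the same kind that also satisfies Assumption 3.*

*(iii) Let $m\le n/4$, and let $k_1,\dots,k_m\ge2$ be integers with $T=\sum_jk_j^{-1}\ge16$. There is a $(T,x)$-hard problem with two candidates, satisfying Assumption 3, for which $\tau_n\le3T$ and*
$$\mathbb E\Delta_s\Delta_s^\top\preceq\operatorname{diag}(k_1^{-2},\dots,k_m^{-2},0,\dots,0).$$

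The proof is in Appendix A.5. Consider all problems satisfying Assumptions 1 and 2, with constants large or small enough to include those of Theorem 3, and with $\nu_n=0$, $\tau_n\le Ct_n$ and $\xi_n\ge x_n$. By Theorems 1 and 3, a uniformly asymptotically optimal selector exists **if and only if** $(S+t_n)/x_n\to0$, and MACV is then such a selector. Under Assumptions 1 and 3, the same holds with $\Psi(n,S)$ in place of $S$.

Part (iii) shows that the sum of standard deviations in Proposition 1(iv) cannot be replaced by the total variance. Taking $k_j=a_n$ and $m=\lfloor n/4\rfloor$, it also shows that the term $n/a_n$ in (1) cannot be lowered using the rate $a_n$ alone.

Finally, for nonsmooth losses, (3) cannot be weakened to curvature in expectation.

**Proposition 3.** *For absolute loss, there is a sequence of problems with $\tau_n=\nu_n=0$ and $\xi_n=S^2/64\to\infty$ for which $P\{R_n(\hat w)/\inf R_n\ge145/144\}\ge1/2$. These problems satisfy Assumptions 1 and 2, except that (3) is replaced by $\mathbb EB(u)=\|u\|^2/4$ for $\|u\|_\infty\le1$.*

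## 6 Discussion

Under unknown dependence, MACV attains the smallest threshold for asymptotic optimality available to any selector. Results for independent errors, such as Peng (2026), go below $\tau_n$ by using knowledge of the dependence.

Our rate condition is weaker than (1), but our curvature assumptions do not follow from the assumptions of Theorem 2 of YZL. Some curvature is unavoidable below $n^{1/2}$. With absolute loss and independent Bernoulli$(1/2\pm n^{-1/2})$ responses, no rule consistently identifies the better of the predictions 0 and 1, and a mistake costs order $n^{1/2}$. We do not claim that the square-root terms in the oracle inequalities, or the bound in Proposition 2, are optimal.

## Appendix: Proofs

### A.1 Proofs of Propositions 1 and 2

*Proposition 1.* For (i), use the matrix $(A+A')/2$ and the Cauchy–Schwarz bound
$$(d+d')^\top(A+A')^{-1}(d+d')\le d^\top A^{-1}d+d'^\top A'^{-1}d'.$$
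For (ii), take $A=\min\{1,(V/N)^{1/2}\}I$. For (iii), let $P$ project onto the subspace and take $A=P+a(I-P)$ with $a\downarrow0$. For (iv), work in an eigenbasis of $\mathbb Edd^\top$. Since $(A^{-1})_{jj}\ge1/A_{jj}$, diagonal matrices suffice, and $\operatorname{df}(d)=\sum_j\inf_{0<a\le1}(a+\sigma_j^2/a)$. ∎

*Proposition 2.* For distinct $f,f'\in\mathcal M_s$, put $d=f-f'$, so that $\|d\|_\infty\le\bar h^{1/2}\|d\|$. Let
$$\Gamma=\Lambda(f)+\Lambda(f')-2\Lambda\{(f+f')/2\}.$$
Its $j$th summand is a tent function of $Y_j$ with height $|d_j|/2$ and area $d_j^2/4$. Take $t=1/(\bar h^{1/2}\|d\|)$. Successive conditioning and $e^{-z}\le1-z/2$ on $[0,1]$ give $\mathbb Ee^{-t\Gamma}\le e^{-tc_0\|d\|^2/8}$. Hence
$$P(\Gamma\le c_0\|d\|^2/16)\le\exp\{-c_0\|d\|/(16\bar h^{1/2})\}.$$

An $n^{-2}$-net of $\mathcal M_s$ has at most $n^{Cq}$ points, and moving $f,f'$ to the net changes $\Gamma$ by at most $4n^{-3/2}$. Since $\bar h\ge1/n$, a union bound gives, with probability at least $1-n^{-2}$,
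$$\Gamma\ge c\|d\|^2\quad\text{for all pairs with }\|d\|\ge C\bar h^{1/2}q\log n.$$

Now let $f$ be the full fit and $f'$ the fit without subject $i$. Their minimizing properties give
$$\Gamma\le\Lambda(f')-\Lambda(f)\le|d_i|\le\bar h^{1/2}\|d\|.$$
On the above event, therefore, $|d_i|\le C\bar hq\log n$ for every $i$. Always $|d_i|\le2c_1$. Thus
$$\mathbb E\max_s\|\tilde f_s-\hat f_s\|^2\le Cn\min\{1,S(\bar hq\log n)^2\}.$$
The vectors $\hat f_s-f_s^*$ lie in a fixed space of dimension at most $S(q+1)$. Apply Proposition 1(i)–(iii). ∎

### A.2 Two lemmas

**Lemma 1.** *Under Assumption 1, if $0<\epsilon\le1$ and $f^*(w)+d\in\mathcal F$, then*
$$|\rho\{f^*(w)+d\}-R_n^*(w)|\le\epsilon R_n^*(w)+C\|d\|^2/\epsilon. \tag{6}$$
*Moreover,*
$$\mathcal E_n\le2\mathbb E\{R_n^*(\hat w)-\xi_n\}+C\{v_n+(\xi_nv_n)^{1/2}\}+2\nu_n, \tag{7}$$
*and (5) holds if $(\mathcal E_n+v_n+\nu_n)/\xi_n\to0$.*

*Proof.* At $f^*(w)$, the gradients of $\rho$ and $\rho^0$ have norm at most $c_1\|f^*(w)-f_0\|\le CR_n^*(w)^{1/2}$. Taylor's formula gives (6), and the same bound for $\rho^0$ with $\nu_n$ added. With $U=\max_s\|\hat f_s-f_s^*\|^2$, it follows that, for all $w$,
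$$|L_n(w)-R_n^*(w)|\le\epsilon R_n^*(w)+CU/\epsilon+\nu_n.$$
The same holds for $R_n$ with $v_n$ in place of $U$. Hence
$$\mathcal E_n\le(1+\epsilon)\mathbb ER_n^*(\hat w)-(1-\epsilon)\xi_n+Cv_n/\epsilon+2\nu_n.$$
Optimizing over $\epsilon$ gives (7). If $(v_n+\nu_n)/\xi_n\to0$, the same uniform bounds show that $\inf R_n/\xi_n\to1$ and that $\inf L_n/\xi_n\to1$ in mean. This proves the last claim. ∎

The next lemma extends (2) and (3) to data-dependent arguments. It uses the PAC-Bayesian device of Gaussian perturbation, as in Audibert and Catoni (2011). Convexity then removes the perturbation.

**Lemma 2.** *Let Assumption 2 hold, and let $d$ be any square-integrable random vector.*

*(i) If $f_i^\circ+d_i+u\in\mathcal O_i$ for all $i$ and $\|u\|\le\eta$, then $\mathbb EB(d)\le C\operatorname{df}(d)$.*

*(ii) If $d$ lies in a fixed subspace of dimension at most $S$ and $\max_i\|d_i\|\le\eta/4$, then $\mathbb E\|d\|^2\le C\{\mathbb EB(d)+S\}$.*

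*Proof.* Suppose that a random function $F$ satisfies $\mathbb Ee^{F(u)}\le1$ for every $u$. Let $Z\sim N(0,\Sigma)$ be independent of $(F,d)$, with $d$ in the range of $\Sigma$. The variational inequality for relative entropy gives
$$\mathbb E_ZF(d+Z)\le\tfrac12d^\top\Sigma^+d+\log\mathbb E_Ze^{F(Z)}.$$
By Jensen's inequality and Fubini's theorem,
$$\mathbb EF(d+Z)\le\tfrac12\mathbb Ed^\top\Sigma^+d. \tag{8}$$
Define $\pi$ blockwise by $(\pi u)_i=u_i1\{f_i^\circ+u_i\in\mathcal O_i\}$.

(i) Fix $0\prec A\preceq I$. By (2), we may take $F(u)=\lambda B(\pi u)-c_1\|u\|^2$. Let $\Sigma=\eta^2A/(2c_1)$. Then $\mathbb E\|Z_i\|^2\le\eta^2/2$, so $P(\|Z_i\|\le\eta)\ge1/2$. Conditionally on this event, $Z_i$ is symmetric and the $i$th block is not truncated. Convexity and $B_i\ge0$ give $\mathbb E_ZB\{\pi(d+Z)\}\ge B(d)/2$. By (8),
$$\tfrac\lambda2\mathbb EB(d)\le c_1(\mathbb E\|d\|^2+\operatorname{tr}\Sigma)+\tfrac12\mathbb Ed^\top\Sigma^{-1}d\le C(\operatorname{tr}A+\mathbb Ed^\top A^{-1}d).$$
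Take the infimum over $A$.

(ii) Let $P$ project onto the subspace, and take $\Sigma=4P/c_0$. Define $(\pi'u)_i=(u_i/2)1\{\|u_i\|\le\eta/2\}$. By (3), we may take $F(u)=c_0\|\pi'u\|^2-\lambda B(\pi'u)$.

If $\|d_i+Z_i\|\le\eta/2$, then $\|Z_i\|\le\eta$. Blockwise convexity therefore gives
$$B\{\pi'(d+Z)\}\le\tfrac12B(d)+\tfrac12B(\pi Z).$$
By (2) and Jensen's inequality, $\mathbb EB(\pi Z)\le c_1\operatorname{tr}\Sigma/\lambda\le CS$. Symmetry and Markov's inequality give
$$\mathbb E_Z\|\{\pi'(d+Z)\}_i\|^2\ge\tfrac14\|d_i\|^2P(\|Z_i\|\le\eta/4)\ge\tfrac14(\|d_i\|^2-\mathbb E\|Z_i\|^2).$$
Substitution in (8) yields
$$\tfrac{c_0}4\mathbb E\|d\|^2-\tfrac\lambda2\mathbb EB(d)-CS\le\tfrac{c_0}8\mathbb E\|d\|^2,$$
which proves (ii). ∎

### A.3 Proofs of Theorem 1 and Corollary 1

We treat the linear term and the curvature separately, as in Mendelson (2015). Assume $\tau_n<\infty$. Write
$$\delta=f^*(\hat w)-f^\circ,\qquad \hat\Delta=\sum_s\hat w_s\Delta_s,\qquad \Delta^\circ=\sum_sw_s^\circ\Delta_s.$$
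Convexity of quadratic forms gives $\operatorname{df}(\hat\Delta)\le\tau_n$ and $\operatorname{df}(\Delta^\circ)\le\tau_n$.

Put $g=\mathbb E\zeta$ and $\bar\zeta=\zeta-g$. Since $0\le\mathbb EB(u)\le C\|u\|^2$ by (2), we have $g=\nabla\rho(f^\circ)$. Thus $\|g\|\le C\xi_n^{1/2}$. Optimality of $w^\circ$ gives $g^\top\delta\ge0$.

*Step 1: the basic inequality.* The relation $\Lambda\{\tilde f(\hat w)\}\le\Lambda\{\tilde f(w^\circ)\}$ reads
$$g^\top\delta+B(\delta+\hat\Delta)\le-\bar\zeta^\top\delta+(g+\bar\zeta)^\top(\Delta^\circ-\hat\Delta)+B(\Delta^\circ). \tag{9}$$
Let $P$ project onto the span of the $f_s^*-f^\circ$. Since $\mathbb E\|P\bar\zeta\|^2\le c_1S$,
$$\mathbb E|\bar\zeta^\top\delta|\le(c_1S\,\mathbb E\|\delta\|^2)^{1/2}.$$
For any $0\prec A\preceq I$, we have $2|\bar\zeta^\top\Delta_s|\le\bar\zeta^\top A\bar\zeta+\Delta_s^\top A^{-1}\Delta_s$ and $\mathbb E\bar\zeta^\top A\bar\zeta\le c_1\operatorname{tr}A$. Hence $\mathbb E\max_s|\bar\zeta^\top\Delta_s|\le C\tau_n$.

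Since $\mathbb E\max_s\|\Delta_s\|^2\le\tau_n$, we also have $\mathbb E\max_s|g^\top\Delta_s|\le C(\xi_n\tau_n)^{1/2}$. Finally, $f^\circ+\Delta^\circ\in\mathcal F$, so Lemma 2(i) gives $\mathbb EB(\Delta^\circ)\le C\tau_n$. With $K=S+\tau_n+(\xi_n\tau_n)^{1/2}$, inequality (9) yields
$$\mathbb Eg^\top\delta+\mathbb EB(\delta+\hat\Delta)\le C\{(S\,\mathbb E\|\delta\|^2)^{1/2}+K\}. \tag{10}$$

*Step 2: curvature.* Let $\theta=\eta/(8c_1)$ and $\theta'=\theta/(1-\theta)\le\eta$. By convexity,
$$B(\theta\delta)\le\theta B(\delta+\hat\Delta)+(1-\theta)B(-\theta'\hat\Delta).$$
Lemma 2(ii) applies to $\theta\delta$, because $\|\theta\delta_i\|\le\eta/4$. Lemma 2(i) applies to $-\theta'\hat\Delta=\theta'\{f^*(\hat w)-\tilde f(\hat w)\}$, by the definition of $\mathcal O_i$. Hence
$$\mathbb E\|\delta\|^2\le C\{\mathbb EB(\delta+\hat\Delta)+S+\tau_n\}. \tag{11}$$

*Step 3: conclusion.* Both terms on the left of (10) are nonnegative. Combining (10) and (11) gives $\mathbb E\|\delta\|^2\le CK$, and then $\mathbb Eg^\top\delta\le CK$. By Assumption 1(ii),
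$$\mathbb E\{R_n^*(\hat w)-\xi_n\}\le\mathbb Eg^\top\delta+\tfrac{c_1}2\mathbb E\|\delta\|^2\le CK. \tag{12}$$
Lemma 1 completes the proof of Theorem 1.

In Corollary 1, $\xi_n=0$ and $R_n^*(w)\ge c_0\gamma_n(1-\sum_{s\in D}w_s)^2$. Apply (12). ∎

### A.4 Proof of Theorem 2

We use Theorem 1.3 of van Handel (2025), which builds on work of Talagrand and J. Liu. Let $(X_z)$ be a centered process and $(G_z)$ a centered Gaussian process on a finite set. Suppose that, for all $u>0$,
$$P(|X_z-X_{z'}|>u)\le2\exp\{-u^2/(2\|G_z-G_{z'}\|_{L^2}^2)\}.$$
Then, for any real numbers $m_z$ and a universal constant $c_*$,
$$\mathbb E\max_z(X_z+m_z)\le\mathbb E\max_z(c_*G_z+m_z).$$
Continuity and monotone convergence extend this to the separable index set below.

Write $\Psi=\Psi(n,S)$. If $\Psi>n$, the claim follows from (7) and $R_n^*\le Cn$. So assume $\Psi\le n$.

Fix matrices $0\prec A_s\preceq I$ and $0<\epsilon\le1/4$. Put $b(w)=f^*(w)-f_0$. For $z=(w,d_1,\dots,d_S)$ with $f_s^*+d_s\in\mathcal F$, let $f_z=\sum_sw_s(f_s^*+d_s)$, and define
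$$\Xi_\pm=\sup_z\Big\{\pm X(f_z)-\epsilon c_0\|b(w)\|^2-\max_sd_s^\top A_s^{-1}d_s\Big\}.$$

Let $G\sim N(0,I_N)$. By Assumption 3, the comparison applies with $G_z=(2c_1)^{1/2}G^\top(f_z-f_0)$. Set $\kappa=c_*(2c_1)^{1/2}$ and $H(b)=\kappa G^\top b-\epsilon c_0\|b\|^2$. Since $\kappa G^\top d_s\le d_s^\top A_s^{-1}d_s+\kappa^2G^\top A_sG/4$,
$$\mathbb E\Xi_\pm\le\mathbb E\sup_wH\{b(w)\}+\tfrac{\kappa^2}4\mathbb E\max_sG^\top A_sG.$$
The bound $\mathbb Ee^{G^\top A_sG/4}\le e^{\operatorname{tr}A_s/2}$ gives $\mathbb E\max_sG^\top A_sG\le2\max_s\operatorname{tr}A_s+4\log S$. Also $\log S\le2\Psi$.

We next show that $\mathbb E\sup_wH\{b(w)\}\le C\Psi/\epsilon$. Maximizing over the span of the $f_s^*-f_0$ gives the bound $CS/\epsilon$, which suffices for $S\le n^{1/2}$.

For larger $S$, use Maurey's sampling argument. Let $\omega=\log(eS/n^{1/2})\in[1,n]$ and $k=\lceil(n/\omega)^{1/2}\rceil\le S$. Average $k$ independent draws from the vectors $f_s^*-f_0$, with probabilities $w_s$. The average $\bar b$ has mean $b(w)$ and total variance at most $Cn/k\le C\Psi$. Therefore
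$$\sup_wH\{b(w)\}\le\max_{\bar b}H(\bar b)+C\Psi.$$
There are at most $(2eS/k)^k\le e^{6\Psi}$ such averages, and each satisfies $\mathbb E\exp\{2\epsilon c_0H(\bar b)/\kappa^2\}=1$. The expected maximum is thus at most $C\Psi/\epsilon$.

Now set $d_s=\Delta_s$. By (6) and Assumption 1(iii), for all $w$,
$$\pm[\Lambda\{\tilde f(w)\}-R_n^*(w)]\le2\epsilon R_n^*(w)+\Xi_\pm+\frac C\epsilon\max_s\Delta_s^\top A_s^{-1}\Delta_s.$$
Use the lower bound at $\hat w$ and the upper bound at $w^\circ$. Taking expectations and the infimum over the $A_s$ gives
$$(1-2\epsilon)\mathbb E\{R_n^*(\hat w)-\xi_n\}\le4\epsilon\xi_n+CT_n/\epsilon.$$
Optimize over $\epsilon$ and apply Lemma 1. ∎

### A.5 Proof of Theorem 3

Let $n'=\lfloor n/2\rfloor$. Give the last $n-n'$ subjects the constant response $\{x/(n-n')\}^{1/2}$, and let every candidate predict zero there. This adds $x$ to every risk and limiting risk. Each construction uses some of the first $n'$ subjects. Unused responses and predictions are zero, and candidates are repeated if necessary. Throughout, $f_s^*=\mathbb E\hat f_s$.

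Assumptions 1 and 2 hold when the entries of $f_0$ and $f_s^*$ and the norm of $\operatorname{cov}Y$ are bounded. Assumption 3 holds when $Y-f_0$ is sub-Gaussian. To prove $(T,x)$-hardness, it suffices to find, for each selector, a law with
$$\inf R_n\le x+CT,\qquad P\{R_n(\check w)-\inf R_n\ge cT\}\ge1/4.$$
For (i) and (ii), we treat the two summands separately and use the larger. Since $x\le n$, each summand may be truncated at $n$.

*The term $t$.* We use the fact that fixed effects cannot be distinguished from random effects. Form $p=\lceil t/8\rceil$ groups of size $k=\lfloor n'/p\rfloor\ge2$, with indicator vectors $u_j$ normalized to unit length. On these groups, let
$$Y=\sum_j\theta_ju_j+\varepsilon,\qquad \varepsilon\sim N(0,I).$$
Under $P_\theta$, the vector $\theta\in\{\pm1\}^p$ is fixed. Let $P_0=2^{-p}\sum_\theta P_\theta$, under which the mean is zero. All these laws are sub-Gaussian with $\|\operatorname{cov}Y\|\le2$.

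The candidates are zero and the least squares fit on the $u_j$. For the latter, $v_n\le2p$ and $\mathbb E\|\tilde f-\hat f\|^2=p/(k-1)\le Cp^2/n$. Hence $\tau_n\le Cp$ by Proposition 1. With weight $v$ on this fit,
$$R_n=x+p/2+2p(v-1/2)^2\ \text{ under }P_\theta,\qquad R_n=x+2pv^2\ \text{ under }P_0.$$
Either $P_0(\check v\ge1/4)\ge1/2$, or $P_\theta(\check v<1/4)\ge1/2$ for some $\theta$. In either case the excess risk is at least $p/8$ on the event concerned.

*The term $\min(S,n)$.* Let $m$ be the largest power of two not exceeding $\min(S/2,n')$. Let $\mathcal H_m$ consist of the rows of the $m\times m$ Sylvester–Hadamard matrix and their negatives. A uniform element of $\mathcal H_m$ has mean zero and covariance $I$. Distinct elements have squared distance at least $2m$.

Take $\mathcal H_m$ as the set of deterministic candidates, so that $\tau_n=0$. Under $P_h$, for $h\in\mathcal H_m$, let $Y=h+h'$ with $h'$ uniform on $\mathcal H_m$. Then $\inf R_n=x$.

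If $h$ is also uniform, then $h$ and $h'$ are exchangeable given $Y$, and they differ with probability at least $1/2$. When they differ, any vector has squared distance at least $m/2$ from one of them. So the excess risk is at least $m/2$ with average probability at least $1/4$. This proves (i).

*The term $T=\min(\Psi,n)$.* This is the standard packing argument for convex aggregation (Tsybakov, 2003; Rigollet, 2012), with bounded candidates. We may assume that $T$ exceeds a large constant, since otherwise the term $t\ge1$ suffices.

If $S\le n^{1/2}$, set $k=\lfloor S/2\rfloor$ and $b=2$. Otherwise set $k=\lceil n/(4T)\rceil\le n^{1/2}/2$ and $b=\lfloor S/k\rfloor\ge\max(2,S/n^{1/2})$. In both cases,
$$kb\le S,\qquad kT\le2n,\qquad k\log b\ge T/12.$$
The Gilbert–Varshamov bound gives at least $b^{k/4}$ words in $\{1,\dots,b\}^k$ at mutual Hamming distance at least $k/8$. Keep $\lfloor e^{c'T}\rfloor$ of them, for a small constant $c'$.

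Take candidates $f_{jl}=(\gamma kT/n')^{1/2}r_{jl}$, for $j\le k$ and $l\le b$, where $r_{jl}\in\{\pm1\}^{n'}$ and $\gamma$ is a small constant. For a word $J$, put $\mu_J=k^{-1}\sum_jf_{j,J_j}$.

If the signs are drawn independently, $\|\mu_J-\mu_{J'}\|^2$ has mean in $[\gamma T/4,2\gamma T]$ for distinct retained words. It is a sum of $n'$ independent squares of scaled Rademacher sums. By Bernstein's inequality, it deviates by more than half its mean with probability at most $2e^{-cn}$. For small $c'$, a union bound lets us fix the signs so that
$$\gamma T/8\le\|\mu_J-\mu_{J'}\|^2\le3\gamma T$$
for all such pairs. Under the laws $N(\mu_J,I)$, we have $\tau_n=0$ and $\inf R_n=x$. For small $\gamma$, Fano's inequality gives, under some $J$, excess risk at least $\gamma T/32$ with probability at least $1/2$. This proves (ii).

*Part (iii).* Draw independent uniform signs $\sigma$ and $r_{jl}$, for $j\le m$ and $l\le k_j$. Put
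$$\theta_j=\frac1{k_j}\sum_lr_{jl},\qquad U_j=\sigma r_{j1},\qquad V_j=\theta_j-\frac{r_{j1}}{k_j}.$$
The responses are $U_1,\dots,U_m,V_1,\dots,V_m$. The family consists of their conditional laws given $(\sigma,\theta)$. Under each law the pairs $(U_j,V_j)$ are bounded and independent, so Assumptions 1–3 hold. With $\beta_j=1-1/k_j$,
$$\mathbb EU_j=\sigma\theta_j,\qquad \mathbb EV_j=\beta_j\theta_j,\qquad \operatorname{var}V_j\le k_j^{-2}.$$

The two candidates predict $U_j$ by $V_j$ and by $-V_j$, respectively, and predict zero elsewhere. Neither uses a subject's own response, so $\tilde f_s=\hat f_s$. The covariance claim follows. Taking $A$ to be $\operatorname{diag}(k_j^{-1})$ on the first $m$ coordinates and arbitrarily small elsewhere gives $\tau_n\le3T$. For $v=w_1-w_2$,
$$R_n(v)=x+\sum_j\big[\theta_j^2\{(v\beta_j-\sigma)^2+\beta_j^2\}+v^2\operatorname{var}V_j\big].$$

Before conditioning, $V_j$ does not involve $r_{j1}$. The responses are therefore independent of $\sigma$, and $\sigma\check v\le0$ with probability at least $1/2$. Also $\Theta=\sum_j\theta_j^2$ has mean $T$ and variance at most $2\sum_jk_j^{-2}\le T$. By Chebyshev's inequality, $|\Theta-T|\le T/2$ with probability at least $3/4$.

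On the intersection of these events, $\inf R_n\le R_n(0)\le x+3T$ and
$$R_n(\check v)-\inf R_n\ge R_n(0)-R_n(\sigma/2)\ge\tfrac7{16}\Theta-\tfrac18T\ge\tfrac3{32}T.$$
The intersection has probability at least $1/4$, and hence has conditional probability at least $1/4$ for some $(\sigma,\theta)$. ∎

### A.6 Proof of Proposition 3

Let $m$ be a large power of two and $n=2m^2$. Arrange $m^2$ subjects in a grid indexed by $(j,l)$. On the grid, the $S=4m$ deterministic candidates are $(j,l)\mapsto h_j$ and $(j,l)\mapsto h_l$, for $h\in\mathcal H_m$. Off the grid, all candidates predict 1, and the responses are uniform on $(-2,2)$, independently of everything else.

Draw $h,h'$ independently and uniformly from $\mathcal H_m$, and put $d_{jl}=(h_j+h_l')/2$. Given $(h,h')$, the grid responses are independent, with the following laws.

- If $d_{jl}=0$, then $Y_{jl}$ is uniform on $(-1,1)$.
- Otherwise $|Y_{jl}|$ is uniform on $(1,2)$, with an independent sign of mean $d_{jl}/m^{1/2}$.

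Every response is marginally uniform on $(-2,2)$, so $f_0=0$ and $\rho(f)=\|f\|^2/4$ on $[-2,2]^n$. With $\mathcal F_i=[-1,1]$, Assumption 1 holds, $\xi_n=m^2/4$, and $f^\circ$ vanishes on the grid. The formula for $\mathbb EB$ follows. The conditional densities are bounded, which gives (2). On the grid, $\zeta=-\operatorname{sgn}Y$ has mean zero and covariance at most $I+\mathbb Edd^\top/m\preceq3I/2$. Off the grid, its coordinates are bounded and independent.

From now on restrict all vectors and $\Lambda$ to the grid, since the other subjects contribute a constant to the criterion. The vector $d$ is an average of two candidates, and $\Lambda(d)=\zeta^\top d$. Unless $h$ and $h'$ are both constant, $\|d\|^2=m^2/2$. In that case $\Lambda(d)$ has conditional mean $-m^{3/2}/2$ and conditional variance at most $m^2$. Hence $\Lambda\{f^*(\hat w)\}\le-m^{3/2}/4$ with probability tending to one.

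Let $P$ project onto the span of the candidates, which has dimension at most $2m$. By convexity, $\Lambda(f)\ge-\|P\zeta\|\|f\|$ on this span. Since $\mathbb E\|P\zeta\|^2\le3m$, we have $\|P\zeta\|\le3m^{1/2}$ with probability at least $2/3$. For large $m$, therefore, $\|f^*(\hat w)\|\ge m/12$ with probability at least $1/2$. On this event the risk ratio is $1+\|f^*(\hat w)\|^2/m^2\ge145/144$. ∎
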